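\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MD}{M_{\rm Dol}}
\newcommand{\MB}{M_{\rm B}}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\EndProof}{\hfill $\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Failure of the $P=W$ identity with integral coefficients\\
for moduli spaces of Higgs bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be the moduli space of stable Higgs bundles of rank $n\geq 2$ and
degree prime to $n$, on a curve of genus at least $2$. By the $P=W$ theorem,
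the perverse filtration on $H^*(M,\Q)$ is the weight filtration of the
character variety. We show that the identity does not extend to integral or
finite coefficients. It fails in every rank and genus for $H^*_c(M,\Z)$, and
it fails for $H^2(M,\Z/p)$ exactly when $p$ divides $n$. It also fails for
the ordinary integral cohomology of the $PGL_n$ orbifold.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

Let $\Sigma$ be a smooth connected complex projective curve of genus
$g\geq 2$, with canonical bundle $K$. Fix relatively prime integers $n\geq 2$
and $d$. Set $\zeta:=\exp(2\pi i d/n)$ and $N:=n^2(g-1)+1$. The moduli space
$\MD$ of stable Higgs bundles of rank $n$ and degree $d$ is a smooth variety
of dimension $2N$. The characteristic polynomial of the Higgs field defines
the proper {\em Hitchin map}
\[
h\ :\ \MD\ \longrightarrow\ \A:=\bigoplus_{i=1}^n H^0(\Sigma,K^i)\cong\C^N.
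\]
The {\em character variety} is the smooth affine variety
\begin{equation}\label{eq-MB}
\MB\ :=\ \Big\{(A_1,B_1,\dots,A_g,B_g)\in GL_n(\C)^{2g}\ :\
\prod_{i=1}^g[A_i,B_i]=\zeta\Big\}\Big/PGL_n(\C),
\end{equation}
where the group acts freely by conjugation. Non-abelian Hodge theory
identifies the topological spaces underlying $\MD$ and $\MB$. We write $M$
for this space.

The cohomology of $M$ carries the perverse filtration $P$ of the map $h$ and
the weight filtration $W$ of the variety $\MB$. De Cataldo, Hausel and
Migliorini \cite{dCHM} conjectured the identity
\begin{equation}\label{eq-PW}
P_kH^m(M,R)\ =\ W_{2k}H^m(M,R)\ =\ W_{2k+1}H^m(M,R)
\end{equation}
for $R=\Q$ and all $k$, $m$. It is now a theorem \cite{MS,HMMS}. By duality,
it holds for $H^*_c(M,\Q)$ as well.

Neither filtration needs rational coefficients. Gillet and Soul\'e \cite{GS}
constructed a canonical weight filtration on compactly supported cohomology
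with arbitrary coefficients, and Guill\'en and Navarro Aznar \cite{GN}
treated ordinary cohomology. The perverse filtration is described over $\Z$
in \cite{dCM}. The proofs of (\ref{eq-PW}), on the other hand, use Chern
characters and hard Lefschetz theorems. They leave open the question whether
$P=W$ holds with integral or finite coefficients. We answer it in the negative.

A {\em coefficient ring} will mean a subring of $\Q$ or a ring $\Z/k$. Let
$\E$ be a universal bundle over $\Sigma\times\MD$. Denote by $\E_x$ its
restriction to $\{x\}\times\MD$, for a point $x\in\Sigma$, and by $e_0$ its
$K$-theoretic push-forward to $\MD$. The rank of $e_0$ is $\chi:=d+n(1-g)$.
The class
\[
\alpha\ :=\ \chi\, c_1(\E_x)-n\,c_1(e_0)\ \in\ H^2(M,\Z)
\]
does not depend on the choice of $\E$.

\begin{thm}\label{thm-main}
\begin{enumerate}
\item\label{main-1}
$H^*(M,\Z)$ is torsion free and
$H^2(M,\Z)=\wedge^2H^1(M,\Z)\oplus\Z\alpha$.
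\item\label{main-2}
For every coefficient ring $R$,
\[
W_3H^2(M,R)=0,\qquad P_1H^2(M,R)=\{a\alpha\ :\ a\in R,\ na=0\}.
\]
Thus (\ref{eq-PW}) holds in degree $2$ if and only if $R$ has no $n$-torsion.
In particular, it fails for $R=\Z/p$, for every prime $p$ dividing $n$.
\item\label{main-3}
The group $H^{4N-2}_c(M,\Z)$ is equal to its subgroup $W_{4N-4}$, while its
quotient by $P_{2N-2}$ is cyclic of order $n$. Thus $P=W$ fails for
$H^*_c(M,\Z)$.
\end{enumerate}
\end{thm}

The proof is completed in section \ref{sec-heisenberg}. The graded pieces of
the two filtrations are not isomorphic, so no other homeomorphism between
$\MD$ and $\MB$ can restore the identity.

Theorem \ref{thm-main} concerns the step $k=m-1$ of (\ref{eq-PW}), which is
the last non-trivial one. At that step the divisors of $n$ are the only bad
primes, in the following sense.

\begin{thm}\label{thm-top}
The equalities $P_{m-1}H^m(M,R)=W_{2m-2}H^m(M,R)=W_{2m-1}H^m(M,R)$ hold in
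each of the following cases.
\begin{enumerate}
\item\label{top-1} $R=\Z$, and $m$ is arbitrary.
\item\label{top-2} $R=\Z/p$, the prime $p$ does not divide $n$, and
$m\leq 2(n-1)(g-1)+1$.
\end{enumerate}
\end{thm}

We prove this in section \ref{sec-top}. The bound on $m$ can be removed by
using the geometric $P=W$ theorem of the recent preprint \cite{HS}
(Proposition \ref{prop-all-degrees}). Nothing else here depends on that
preprint.

\medskip
{\bf The groups $SL_n$ and $PGL_n$:}
Let $\check{M}\subset M$ be the locus of trace-free Higgs bundles with fixed
determinant. It corresponds to tuples of matrices in $SL_n(\C)$. The group
$\Gamma:={\rm Pic}^0(\Sigma)[n]\cong\mu_n^{2g}$ acts on it, and the $PGL_n$
moduli space is the orbifold $\hat{M}:=[\check{M}/\Gamma]$ \cite{HT2}. The
cohomology of $\hat{M}$ is the $\Gamma$-equivariant cohomology of $\check{M}$.

\begin{thm}\label{thm-groups}
\begin{enumerate}
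\item\label{groups-1}
If $n$ is composite, then $P=W$ fails for $H^2(\check{M},\Z/n)$ and for
$H^*_c(\check{M},\Z)$. If $n$ is not a prime power, then it fails for
$H^2(\check{M},\Z/p)$, for every prime $p$ dividing $n$.
\item\label{groups-2}
For every $n\geq 2$, the group $P_1H^3(\hat{M},\Z)$ contains an element of
order $n$, while $W_2H^3(\hat{M},\Z)=0$.
\end{enumerate}
\end{thm}

Some cases are not decided here. We do not know whether (\ref{eq-PW}) holds
for $M$ when $k\leq m-2$ and $R$ is $\Z$, or $\Z/p$ with $p\nmid n$. We make
no claim about $SL_n$ for prime $n$.

\medskip
{\bf Related works:}
The rational identity was proven in rank $2$ in \cite{dCHM}, and in all ranks
by Maulik and Shen \cite{MS} and by Hausel, Mellit, Minets and Schiffmann
\cite{HMMS}. A third proof is given in \cite{MSY}. For $SL_n$ see
\cite{dCMS} in prime rank and \cite{OA} in composite rank. For rational
intersection cohomology and other reductive groups see \cite{Su}. The passage
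from the geometric $P=W$ conjecture to the rational identity in highest weight
is studied in \cite{MMS}. Huang and Su \cite{HS} show that the Hitchin fiber
is integrally homologous, up to sign, to a torus of maximal dimension at the
boundary of the character variety. Theorem \ref{thm-main} shows that the
boundary has two-dimensional tori which are not homologous to any cycle in the
fiber. Other integral questions about these spaces are treated in
\cite{GrS,SZ}.

Our control of $H^*(M,\Z)$ comes from Markman's integral generators
\cite{Mk}. For the absence of torsion, which we do not claim as new, we use
the decomposition of the diagonal of Ellingsrud--Str{\o}mme \cite{ES} and
Beauville \cite{B}, in the $K$-theoretic form given to it in \cite{Mk}.

The counterexample comes from comparing two classical facts. The class
$\alpha$ restricts to $n$ times the theta class on the Jacobian of a spectral
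curve (compare \cite{BNR}). So its perversity drops modulo $n$. But $\alpha$
modulo $n$ is also a unit multiple of the obstruction to lifting the
$PGL_n$-bundle in (\ref{eq-MB}) to $SL_n$. This obstruction is non-zero on a
copy of the genus one character variety, which is an algebraic torus
\cite{HRV}. So the weight of $\alpha$ does not drop.

Section \ref{sec-dolbeault} computes the restriction of $H^*(M,\Z)$ to
Jacobians of coverings of $\Sigma$. In section \ref{sec-betti} we map
algebraic tori to $\MB$ and deduce Theorems \ref{thm-main} and \ref{thm-top}.
Section \ref{sec-groups} contains the proof of Theorem \ref{thm-groups}.

\subsection{Notation}

We use the middle perverse $t$-structure on complexes of sheaves of abelian
groups. The subgroup $P_kH^m(M,R)$ is the image of
$H^m(\A,{}^p\tau_{\leq k+N}{\bf R}h_*R)$, and similarly with compact supports.
Let $\Lambda_j\subset\A$ be a general affine subspace of dimension $j$.
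Theorems 4.1.1 and 4.1.2 of \cite{dCM} give
\begin{eqnarray}
\label{eq-flag}
P_kH^m(M,R)&=&\ker\big[H^m(M,R)\rightarrow H^m(h^{-1}\Lambda_{m-k-1},R)\big],\\
\label{eq-flag-c}
P_{2N-m}H^{4N-m}_c(M,\Z)&=&{\rm Im}\big[H_m(h^{-1}\Lambda_0,\Z)\rightarrow H_m(M,\Z)\big].
\end{eqnarray}
In the second line we used Poincar\'e duality. The same definitions and
formulas apply to $\check{M}$, over the base
$\check{\A}:=\bigoplus_{i\geq 2}H^0(K^i)$ and with $N$ replaced by
$\dim\check{\A}$. Formula (\ref{eq-flag}) applies to $\hat{M}$ too. In that
case the direct image is unbounded above, and one replaces it by a
sufficiently high truncation.

Let $X$ be a smooth variety and $j:X\hookrightarrow\overline{X}$ a smooth
compactification with simple normal crossing boundary. Let $D^{(b)}$ be the
disjoint union of the $b$-fold intersections of boundary components. Then
$W_{m+b}H^m(X,R)$ is the image of
$H^m(\overline{X},\tau_{\leq b}{\bf R}j_*R)$. Its quotient by $W_{m+b-1}$ is
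the term $E_\infty^{m-b,b}$ of the Leray spectral sequence
\begin{equation}\label{eq-leray}
E_2^{a,b}=H^a(D^{(b)},R)\ \Longrightarrow\ H^{a+b}(X,R).
\end{equation}
This filtration is independent of $\overline{X}$ and is preserved by pull-back
along morphisms \cite{GN,CG}. Note that $W_{m-1}H^m=0$. For $\hat{M}$ we
compute $W$ on smooth varieties approximating the Borel construction, so this
vanishing persists.

Near a general point of $D^{(b)}$, the boundary is given by $z_1\cdots z_b=0$.
We call the torus $|z_1|=\dots=|z_b|=\epsilon$, with the other coordinates
fixed, a {\em boundary $b$-torus}. The filtration $W$ on $H^*_c(X,\Z)$ comes
from the spectral sequence $H^a(D^{(b)},\Z)\Rightarrow H_c^{a+b}(X,\Z)$, in
which $H^a$ has weight $a$. Hence, if $X$ has dimension $2N$, Poincar\'e
duality identifies $W_{4N-2m}H_c^{4N-m}(X,\Z)$ with the span of the boundary
$m$-tori in $H_m(X,\Z)$.

\begin{lemma}\label{lemma-weights}
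Let $X$ be a smooth variety.
\begin{enumerate}
\item\label{weights-1}
A class in $H^m(X,R)$ lies in $W_{2m-1}$ if and only if it vanishes on all
boundary $m$-tori. It then restricts to zero on boundary tori of every
dimension. If $X$ is an algebraic torus, then $W_{2m-1}H^m(X,R)=0$.
\item\label{weights-2}
The quotients of $H^m(X,\Z)$ by $W_{2m-1}$ and by $W_{2m-2}$ are torsion free.
\end{enumerate}
\end{lemma}

\Proof
\ref{weights-1}) The subgroup $W_{2m-1}$ is the kernel of the edge map to
$H^0(\overline{X},{\bf R}^mj_*R)=H^0(D^{(m)},R)$. The stalks of ${\bf R}^mj_*R$
are the cohomology groups of the boundary tori. This gives the first two
statements. For the third, $(\C^*)^r\subset(\PP^1)^r$ retracts onto a boundary
$r$-torus.

\ref{weights-2}) No differential of (\ref{eq-leray}) ends in the columns
$a=0,1$. The two highest graded pieces are therefore subgroups of
$H^0(D^{(m)},\Z)$ and $H^1(D^{(m-1)},\Z)$, which are torsion free.
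\EndProof

\section{Integral classes on the moduli space of Higgs bundles}
\label{sec-dolbeault}

In section \ref{sec-generators} we fix generators for $H^*(M,\Z)$. In section
\ref{sec-torsion} we show that there is no torsion, so that
$H^*(M,R)=H^*(M,\Z)\otimes R$. In section \ref{sec-jacobians} we restrict the
generators to Jacobians.

\subsection{Generators}\label{sec-generators}

Choose integers $u$, $v$ with $un+v\chi=1$. Tensoring $\E$ by a line bundle
$L$ from $\MD$ changes the line bundle
$\lambda:=(\det\E_x)^u\otimes(\det e_0)^v$ to $\lambda\otimes L$. We normalize
$\E$ so that $\lambda$ is trivial. Then
\begin{equation}\label{eq-c1}
c_1(\E_x)=v\alpha,\qquad c_1(e_0)=-u\alpha.
\end{equation}
Let $L_0$ be a line bundle of degree $g-1$ on $\Sigma$ and
$x_1,\dots,x_{2g}$ a basis of $K^1_{top}(\Sigma)$. The K\"unneth decomposition
of $\E$ in topological $K$-theory has the form
\[
[\E]\ =\ [L_0]\otimes[\E_x]+[\mathcal{O}_x]\otimes e_0+\sum_{i=1}^{2g}x_i\otimes e_i,
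\qquad e_1,\dots,e_{2g}\in K^1_{top}(M).
\]
A class $e\in K^1_{top}(M)$ has Chern classes
$c_{j-\frac12}(e)\in H^{2j-1}(M,\Z)$, defined by suspension. Rationally they
equal $(-1)^{j-1}(j-1)!$ times the component of $ch(e)$ of the same degree
(\cite{Mk}, section 2.5).

\begin{thm}[\cite{Mk}, Theorem 3]\label{thm-markman}
The Chern classes of $\E_x$ and of $e_0,e_1,\dots,e_{2g}$ generate the ring
$H^*(M,\Z)$.
\end{thm}

Set $V:=H^1(\Sigma,\Z)$, and map $V$ to $H^1(M,\Z)$ by
$\gamma\mapsto\int_\Sigma\gamma\cup c_1(\E)$. The image is the span of the
classes $c_{\frac12}(e_i)$. Theorem \ref{thm-markman} and (\ref{eq-c1}) show
that the maps
\begin{equation}\label{eq-low}
V\rightarrow H^1(M,\Z),\qquad \wedge^2V\oplus\Z\alpha\rightarrow H^2(M,\Z)
\end{equation}
are surjective.

\subsection{Absence of torsion}\label{sec-torsion}

\begin{prop}\label{prop-torsion}
$H^*(M,\Z)$ is torsion free.
\end{prop}

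\Proof
Let $\C^*$ act on $\MD$ by scaling the Higgs field $\Phi$.

{\bf Step 1:}
Let $F$ be a component of the fixed locus. It is smooth and projective, of
dimension $f$ say. We show that $H^*(F,\Z)$ is torsion free.

A stable Higgs bundle with a trivialization of the line $\lambda$ has no
non-trivial automorphisms. So the action lifts to $\E$. Over $\Sigma\times F$
we get a weight decomposition $\E=\bigoplus\E_i$, with
$\Phi(\E_i)\subset\E_{i-1}\otimes K$. For points $E,E'$ of $F$, the commutator
with the Higgs fields gives a complex in degrees $0$ and $1$,
\[
\bigoplus_i\Hom(E_i,E'_i)\ \longrightarrow\ \bigoplus_i\Hom(E_i,E'_{i-1})\otimes K.
\]
Its hypercohomology $\mathbb{H}^0$ consists of the graded morphisms of Higgs
bundles $E\rightarrow E'$. This is $\C$ if $E=E'$, and zero otherwise. The
space $\mathbb{H}^2$ is Serre dual to the space of morphisms of Higgs bundles
$E'\rightarrow E$ which raise the grading by one. Such a morphism kills the top
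summand of $E'$, so it vanishes by stability. When $E=E'$, the space
$\mathbb{H}^1$ is the fixed part of $T_E\MD$, which is $T_EF$.

The direct image of the universal such complex on $F\times F$ is thus
represented by a map of vector bundles $\psi:U^0\rightarrow U^1$, with
${\rm rk}\,U^1-{\rm rk}\,U^0=f-1$. Let $Z$ be the subscheme where $\psi$ is
not injective. Its support is the diagonal $\Delta$. The corank of $\psi$ is at
most one everywhere, so the kernel of $\psi|_Z$ is a line subbundle. A local
generator of it is an isomorphism between the two families of Higgs bundles
over $Z$. Hence $Z=\Delta$ as schemes. The codimension of $Z$ is the expected
one, and the Porteous formula gives $[\Delta]=c_f(U^1-U^0)$.

By Lemma 2 of \cite{At}, $F$ embeds in a finite CW-complex $\Omega$ such that
$H^*(\Omega,\Z)$ is free and $K^*_{top}(\Omega)\rightarrow K^*_{top}(F)$ is
onto. Since $K^*_{top}(\Sigma)$ is free, the K\"unneth theorem shows that each
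$[\E_i]$ extends to $\Sigma\times\Omega$. The class $U^1-U^0$ is the
push-forward along $\Sigma$ of
$\sum_i\E_i^\vee\cdot(\E'_{i-1}\cdot K-\E'_i)$, where the prime refers to the
second copy of $F$. So it extends to $\Omega\times\Omega$, and so does its
Chern class $[\Delta]$. The K\"unneth formula for $\Omega\times\Omega$ now gives
$[\Delta]=\sum_j a_j\times b_j$, with $a_j,b_j\in H^*(F,\Z)$. Every homogeneous
$y\in H^*(F,\Z)$ then satisfies
$y=\sum_j\pm\left(\int_Fy\cup b_j\right)a_j$. The integrals vanish if $y$ is
torsion.

{\bf Step 2:}
Every point of $\MD$ has a limit as the Higgs field is scaled to zero. The
Bia{\l}ynicki-Birula decomposition provides open subsets
$\emptyset=O_0\subset O_1\subset\dots\subset O_l=\MD$, such that
$O_k\setminus O_{k-1}$ is a bundle of affine spaces over a fixed component
$F_k$. Let $c$ be its codimension, and consider the Gysin sequence
\[
H^{m-2c}(F_k)\rightarrow H^m(O_k)\rightarrow H^m(O_{k-1})
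\stackrel{\partial}{\rightarrow}H^{m+1-2c}(F_k).
\]
Assume that $H^m(O_{k-1},\Z)$ is torsion free and rationally pure of weight
$m$, for all $m$. The target of $\partial$, with its Tate twist, has weight
$m+1$. So $\partial$ vanishes over $\Q$, and hence over $\Z$ by Step 1. The
assumption therefore holds for $O_k$, and we conclude by induction.
\EndProof

\subsection{Restriction to Jacobians}\label{sec-jacobians}

Let $\nu:C\rightarrow\Sigma$ be a covering of degree $n$ by a smooth connected
curve of genus $g+r$. Let $J$ be the variety of line bundles on $C$ with Euler
characteristic $\chi$. We consider two kinds of coverings. Each comes with a
morphism $\iota:J\rightarrow\MD$.

\begin{itemize}
\item
$C$ is a smooth {\em spectral curve} and $\iota$ is the inclusion of a fiber of
$h$ \cite{BNR}. Here $r=(n^2-1)(g-1)$.
\item
$\nu$ is a {\em cyclic \'etale covering} and $\iota(L):=(\nu_*L,0)$, as in
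\cite{NR}. Here $r=(n-1)(g-1)$. The bundle $\nu_*L$ is semi-stable, because its
pull-back to $C$ is a sum of line bundles of equal degree. It is stable because
$\gcd(n,d)=1$.
\end{itemize}

In both cases $(1\times\iota)^*\E\cong(\nu\times1)_*\mathcal{P}$, for some
Poincar\'e bundle $\mathcal{P}$ on $C\times J$. Let $\xi$ and $t$ be the
components of $c_1(\mathcal{P})$ in $H^1(C)\otimes H^1(J)$ and in $H^2(J)$. We
use $\xi$ to identify $H^1(J,\Z)$ with $H^1(C,\Z)$. Then $\iota^*$ agrees with
$\nu^*$ on $V$. The theta class $\theta\in\wedge^2H^1(C,\Z)$ is dual to the
intersection form, and $\xi^2=-2[pt]\otimes\theta$.

\begin{prop}\label{prop-restriction}
\begin{enumerate}
\item\label{res-1}
$\iota^*\alpha=n\theta$.
\item\label{res-2}
The image $S$ of $\iota^*:H^*(M,\Z[\frac1n])\rightarrow H^*(J,\Z[\frac1n])$ is
the subalgebra generated by $\nu^*V$ and the classes $\theta^k/k!$. It is a
direct summand.
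\item\label{res-3}
For $m\leq 2(n-1)(g-1)+1$, the kernel of $\iota^*$ on $H^m(M,\Z)$ is the same
for all coverings of the two kinds.
\end{enumerate}
\end{prop}

\Proof
\ref{res-1}) Grothendieck--Riemann--Roch for $\nu\times 1$ gives
\[
ch\big((1\times\iota)^*\E\big)\ =\
\exp(t)\big(n+(\nu\times1)_*\xi+[pt]\otimes(d-\theta)\big).
\]
Taking K\"unneth components, we obtain
\begin{equation}\label{eq-ch}
\begin{array}{rcl}
\iota^*ch(\E_x)&=&n\exp(t),\\
\iota^*ch(e_0)&=&(\chi-\theta)\exp(t),\\
\iota^*ch(e_i)&=&\iota^*c_{\frac12}(e_i)\exp(t),\qquad 1\leq i\leq 2g.
\end{array}
\end{equation}
So $\iota^*\alpha=\chi nt-n(\chi t-\theta)=n\theta$. Equation (\ref{eq-c1})
then gives $t=v\theta$.

\ref{res-2}) We work over $\Z[\frac1n]$. Let $S'$ be the subalgebra generated
by $\nu^*V$ and the $\theta^k/k!$. Since $\nu_*\nu^*=n$, we have an orthogonal
decomposition $H^1(C)=\nu^*V\oplus\ker\nu_*$. Accordingly
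$\theta=\theta_V+\theta'$. Here $\theta_V\in\wedge^2\nu^*V$, and
$\theta'=\sum_{i=1}^ra_ib_i$ for a symplectic basis $a_i,b_i$ of $\ker\nu_*$.
The divided powers of $\theta_V$ lie in $\wedge^*\nu^*V$, and so
\begin{equation}\label{eq-S}
S'\ =\ \bigoplus_{k=0}^r\ (\wedge^*\nu^*V)\cdot\frac{(\theta')^k}{k!}.
\end{equation}
Each $(\theta')^k/k!$ is a sum of distinct monomials in the $a_i,b_i$. Hence
$S'$ is a direct summand.

Theorem \ref{thm-markman} and (\ref{eq-ch}) give $S\subset S'\otimes\Q$, and
thus $S\subset S'$. Conversely, $S$ contains $\nu^*V$, $\theta$ and $t$. Let
$e'$ be the product of $\iota^*e_0$ with a line bundle of class $-t$. Its Chern
classes are integral polynomials in $t$ and the Chern classes of $\iota^*e_0$,
so they lie in $S$. We have $ch(e')=\chi-\theta$, and hence
$c_k(e')=(-\theta)^k/k!$. Therefore $S'\subset S$.

\ref{res-3}) Write $y\in H^m(M,\Z)$ as a polynomial in the generators. The
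formulas (\ref{eq-ch}), with $t=v\theta$, express $\iota^*y$ as the image of an
element $\tilde{y}$ of the free algebra $\wedge^*V\otimes\Q[\theta]$. The
element $\tilde{y}$ does not depend on $C$. By (\ref{eq-S}), the free algebra
injects into $H^*(J,\Q)$ in degrees at most $2r+1$. In the stated range,
$\iota^*y$ thus vanishes if and only if $\tilde{y}$ does.
\EndProof

\begin{lemma}\label{lemma-degree-two}
\begin{enumerate}
\item\label{two-1}
Let $\overline{V}$ be the saturation of $\nu^*V$ in $H^1(C,\Z)$. Then
$\wedge^2\overline{V}\oplus\Z\theta$ is a direct summand of $H^2(J,\Z)$.
\item\label{two-2}
If $C$ is a spectral curve, then $\overline{V}=\nu^*V$.
\end{enumerate}
\end{lemma}

\Proof
\ref{two-1}) The subgroup $\wedge^2\overline{V}$ is a direct summand. Modulo
any prime, its elements have rank at most $2g$, whereas $\theta$ has rank
$2g+2r>2g$. So $\theta$ is primitive modulo $\wedge^2\overline{V}$.

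\ref{two-2}) It suffices to show that
$\nu_*:H_1(C,\Z)\rightarrow H_1(\Sigma,\Z)$ is onto. The smooth spectral curves
form a connected family, so we may check this for one of them. Take the curve
of $n$-th roots of a section of $K^n$ with simple zeros. It is totally ramified
at a point, so it factors through no non-trivial \'etale covering of $\Sigma$.
Hence $\pi_1(C)$ surjects onto $\pi_1(\Sigma)$.
\EndProof

\section{Algebraic tori and the character variety}\label{sec-betti}

By Lemma \ref{lemma-weights}, a class in $W_{2m-1}H^m(M,R)$ pulls back to zero
under any morphism from an algebraic torus to $\MB$. We construct two kinds of
such morphisms, in sections \ref{sec-induced} and \ref{sec-heisenberg}.
Section \ref{sec-top} treats the primes which do not divide $n$.

We recall how $\MD$ and $\MB$ are identified (see \cite{HT1}). Fix an area form
$\omega$ on $\Sigma$, of total area $1$, and a point $x_0\neq x$. A stable
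Higgs bundle determines a connection with curvature $-2\pi i(d/n)\omega$ on its
underlying $C^\infty$ bundle. For a zero Higgs field this is the unitary
connection of Narasimhan and Seshadri. Over $\Sigma\setminus\{x_0\}$, tensor it
with a fixed unitary rank one connection of opposite curvature. The result is a
flat connection with monodromy $\zeta$ along a suitably oriented loop around
$x_0$. A frame at $x$ turns it into a tuple of matrices. In particular, the
principal $PGL_n$-bundle over $\MB$ given by (\ref{eq-MB}) is topologically the
frame bundle of $\PP(\E_x)$.

\subsection{Induced local systems}\label{sec-induced}

\begin{lemma}\label{lemma-induced}
If $\nu:C\rightarrow\Sigma$ is a cyclic \'etale covering of degree $n$, then
$\iota^*$ vanishes on $W_{2m-1}H^m(M,R)$.
\end{lemma}

\Proof
Let $T$ be the variety of rank one local systems on $C\setminus\nu^{-1}(x_0)$
with monodromy $\zeta$ around each of the $n$ punctures. It is non-empty,
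because $\zeta^n=1$, and it is a torsor under the algebraic torus
$H^1(C,\C^*)$. Direct image defines a morphism $T\rightarrow\MB$. The unitary
local systems form a deformation retract $T_1$ of $T$.

A line bundle in $J$ has degree $d$. So it carries a compatible unitary
connection with curvature $-2\pi i(d/n)\nu^*\omega$. Tensoring with the
pull-back of the fixed rank one connection identifies $J$ with $T_1$. The
direct image of the connection on $L\in J$ is the Narasimhan--Seshadri
connection of $\nu_*L$. Hence $\iota$ is the composition
$J\cong T_1\subset T\rightarrow\MB$. Now apply Lemma \ref{lemma-weights} to $T$.
\EndProof

\subsection{The Heisenberg torus}\label{sec-heisenberg}

A $PGL_n(\C)$-bundle has a class $w$ in $H^2(\,\cdot\,,\Z/n)$, which is the
obstruction to lifting it to $SL_n(\C)$. We use two standard properties. For a
vector bundle $E$, the class of $\PP(E)$ is $c_1(E)$ modulo $n$. For a flat
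bundle over a real $2$-torus, the value of $w$ in $\Z/n\cong\mu_n$ is, up to
sign, the commutator of lifts of the two holonomies. By (\ref{eq-c1}), the
bundle (\ref{eq-MB}) has class
\begin{equation}\label{eq-w}
w\ =\ v\alpha\ \bmod n,
\end{equation}
and $v$ is a unit modulo $n$.

\begin{lemma}\label{lemma-heisenberg}
There is a morphism $\kappa:(\C^*)^2\rightarrow\MB$ such that
$\kappa^*\alpha\in H^2((\C^*)^2,\Z)\cong\Z$ is prime to $n$.
\end{lemma}

\Proof
Let $X_0:=\diag(1,\zeta,\dots,\zeta^{n-1})$, and let $Y_0$ be the cyclic
permutation matrix with $[X_0,Y_0]=\zeta$. They generate a subgroup
$\Gamma_0\cong(\Z/n)^2$ of $PGL_n(\C)$. The tuples
\[
(s_1X_0,\ s_2Y_0,\ 1,\dots,1),\qquad (s_1,s_2)\in(\C^*)^2,
\]
satisfy the equation in (\ref{eq-MB}). Conjugation by $X_0$ multiplies $s_2$ by
$\zeta$, and conjugation by $Y_0$ multiplies $s_1$ by $\zeta^{-1}$. We get a
morphism $\kappa$ from the free quotient $(\C^*)^2/\Gamma_0$ to $\MB$. This
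quotient is the torus with coordinates $s_1^n$, $s_2^n$.

The pull-back of the bundle (\ref{eq-MB}) is induced from the
$\Gamma_0$-covering of that torus. So it is flat, and its two holonomies
generate $\Gamma_0$. The commutator of their lifts is a primitive $n$-th root of
unity. Thus $\kappa^*w$ generates $\Z/n$, and the lemma follows from
(\ref{eq-w}).
\EndProof

\noindent{\bf Proof of Theorem \ref{thm-main}:}
\ref{main-1}) There is no torsion, by Proposition \ref{prop-torsion}. Let $C$ be
a general spectral curve. By Proposition \ref{prop-restriction} and Lemma
\ref{lemma-degree-two}, the surjections (\ref{eq-low}) become injective after
composition with $\iota^*$. So they are isomorphisms. Moreover, in degree $2$
the map $\iota^*$ is
\begin{equation}\label{eq-smith}
\wedge^2V\oplus\Z\alpha\ \longrightarrow\ \wedge^2V\oplus\Z\theta,\qquad
y+a\alpha\ \mapsto\ y+na\theta,
\end{equation}
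followed by the inclusion of a direct summand of $H^2(J,\Z)$.

\ref{main-2}) By (\ref{eq-flag}), $P_1H^2(M,R)$ is the kernel of the map
(\ref{eq-smith}) tensored with $R$. This gives the formula for $P_1$.

Suppose that $y+a\alpha$ lies in $W_3H^2(M,R)$, where
$y\in\wedge^2V\otimes R$ and $a\in R$. Lemma \ref{lemma-induced} gives
$\nu^*y+na\theta=0$, for every cyclic \'etale covering $\nu$ of degree $n$. Part
\ref{two-1} of Lemma \ref{lemma-degree-two} yields $na=0$ and $\nu^*y=0$.
Regard $y$ as an alternating form on $H_1(\Sigma,\Z)$ with values in $R$. We
have shown that it vanishes on the kernel of every surjection
$H_1(\Sigma,\Z)\rightarrow\Z/n$. Any two vectors of a basis lie in one such
kernel, since $2g>2$. Hence $y=0$. Finally, $a\,\kappa^*\alpha=0$ by Lemma
\ref{lemma-weights}. So $a$ is killed by $n$ and by an integer prime to $n$,
and $a=0$.

\ref{main-3}) Identify $H_c^{4N-2}(M,\Z)$ with $H_2(M,\Z)$. By
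(\ref{eq-flag-c}), its quotient by $P_{2N-2}$ is the cokernel of the transpose
of (\ref{eq-smith}), which is $\Z/n$. Suppose that the boundary $2$-tori did not
span $H_2(M,\Z)$. Then, for some prime $p$, a non-zero class in $H^2(M,\Z/p)$
would vanish on all of them. It would lie in $W_3$ by Lemma
\ref{lemma-weights}, contrary to part \ref{main-2}.
\EndProof

\subsection{Primes which do not divide the rank}\label{sec-top}

Let $J$ be a general fiber of $h$. Set
$I^m:=P_{m-1}H^m(M,\Z)=\ker[H^m(M,\Z)\rightarrow H^m(J,\Z)]$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-top}:}
\ref{top-1}) The quotients of $H^m(M,\Z)$ by $I^m$, $W_{2m-2}$ and $W_{2m-1}$
are torsion free. For the last two this is Lemma \ref{lemma-weights}. The three
subgroups have the same rational span, by the rational $P=W$ theorem
\cite{MS,HMMS}. So they are equal.

\ref{top-2}) After inverting $n$, the map $\iota^*$ is a surjection onto a
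direct summand, for coverings of both kinds (Proposition
\ref{prop-restriction}). Its kernel on $H^m(M,\Z/p)=H^m(M,\Z)\otimes\Z/p$ is
therefore the reduction of its integral kernel. For a spectral curve this says
that $P_{m-1}H^m(M,\Z/p)=I^m\otimes\Z/p$. Reduction modulo $p$ preserves $W$,
so part \ref{top-1} gives, for all $m$,
\begin{equation}\label{eq-chain}
P_{m-1}H^m(M,\Z/p)=I^m\otimes\Z/p\ \subset\ W_{2m-2}H^m(M,\Z/p)\ \subset\
W_{2m-1}H^m(M,\Z/p).
\end{equation}
By Lemma \ref{lemma-induced}, the last group lies in the kernel of $\iota^*$ for
a cyclic \'etale covering. In the stated range this kernel is $I^m\otimes\Z/p$,
by part \ref{res-3} of Proposition \ref{prop-restriction}.
\EndProof

Let $M_\infty$ be a small neighborhood of infinity in $M$. The Hitchin map sends
it to the sphere $S^{2N-1}$ at infinity in $\A$. A partition of unity sends it
to the dual complex $\mathcal{D}$ of the boundary of $\MB$. The {\em geometric
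$P=W$ theorem} states that these two maps agree up to homotopy, under a homotopy
equivalence $\mathcal{D}\simeq S^{2N-1}$. This is Theorem A of \cite{HS}, for
the group $GL_n$ and one puncture with central monodromy of order $n$.

\begin{prop}\label{prop-all-degrees}
The geometric $P=W$ theorem implies that part \ref{top-2} of Theorem
\ref{thm-top} holds for all $m$.
\end{prop}

\Proof
Consider the connecting map
$H^{2N-1}(M_\infty,\Z)\rightarrow H_c^{2N}(M,\Z)\cong H_{2N}(M,\Z)$. It sends
the pull-back of the orientation class of the sphere to $\pm[J]$. It sends
classes pulled back from $\mathcal{D}$ into $W_0H^{2N}_c$. So $[J]$ is an
integral combination of boundary $2N$-tori.

We use the notation of (\ref{eq-S}) for a spectral curve, so that $g+r=N$. Let
$\sigma$ generate $\wedge^{2g}V$. The element $\sigma(\theta')^r/r!$ of $S$
generates $H^{2N}(J,\Z[\frac1n])$. Lift it to a class
$z\in H^{2N}(M,\Z[\frac1n])$. Then $z$ is non-zero modulo $p$ on $[J]$, and
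hence on some boundary $2N$-torus $T$.

Restriction to $T$ kills $I^m=W_{2m-1}H^m(M,\Z)$, for all $m$. So it factors
through a ring homomorphism $S\rightarrow H^*(T,\Z[\frac1n])$, which preserves
divided powers. The image of $\sigma(\theta')^r/r!$ is non-zero modulo $p$. It
follows that $V/p$ injects into $H^1(T,\Z/p)$, with a quotient $Q$ of dimension
$2r$, and that the image of $\theta'$ in $\wedge^2Q$ is non-degenerate. Its
divided powers in $\wedge^{2k}Q$ are then non-zero, for $0\leq k\leq r$.

Filter $H^*(T,\Z/p)$ by the powers of the ideal generated by $V/p$. The
associated graded ring is $\wedge^*(V/p)\otimes\wedge^*Q$. The basis of $S$
given by (\ref{eq-S}) has linearly independent leading terms there. So $S/p$
injects into $H^*(T,\Z/p)$, and the kernel of
$H^m(M,\Z/p)\rightarrow H^m(T,\Z/p)$ is $I^m\otimes\Z/p$. This kernel contains
$W_{2m-1}$, by Lemma \ref{lemma-weights}. The inclusions (\ref{eq-chain}) are
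thus equalities.
\EndProof

\section{The groups $SL_n$ and $PGL_n$}\label{sec-groups}

The two parts of Theorem \ref{thm-groups} are proven in sections \ref{sec-sl}
and \ref{sec-pgl}. In both we use the class $w$ of $\PP(\E_x)$.

\subsection{Fixed determinant}\label{sec-sl}

The matrices in Lemma \ref{lemma-heisenberg} have varying determinants. When $n$
is composite, a second handle of $\Sigma$ lets us avoid this.

\begin{lemma}\label{lemma-sl}
Let $n=q\ell$, with $q,\ell\geq 2$. There are a Zariski open subset
$\emptyset\neq U\subset\C^*$ and a morphism
$U\times\C^*\rightarrow\check{M}_{\rm B}$, such that the value of $w$ on a small
$2$-torus around $(0,0)$ has order $q$ in $\Z/n$.
\end{lemma}

\Proof
Set $\eta:=\zeta^\ell$, a primitive $q$-th root of unity. Consider the elements
\[
G(z):=\diag(z,z^{-1},1,\dots,1),\qquad
H(z):=\zeta\cdot\diag(\eta^{-1}z,z^{-1},1,\dots,1)
\]
of $SL_\ell(\C(z))$. Over an infinite field, every non-scalar element of
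$SL_\ell$ is a commutator in $SL_\ell$ \cite{Th}. Write $H=[H_1,H_2]$ and
$G^{-1}=[G_1,G_2]$, with $G_i,H_i\in SL_\ell(\C(z))$.

Choose $X_0,Y_0\in GL_q(\C)$ as in Lemma \ref{lemma-heisenberg}, with
$[X_0,Y_0]=\eta$. Set $X:=s_1X_0$ and $Y:=s_2Y_0$. For $s_1$ outside a finite
$\mu_q$-invariant set, we may substitute $X$ for $z$ in the matrices above. This
produces $\ell\times\ell$ block matrices. They lie in $SL_n(\C)$, because $X$ is
diagonal. Let $D:=\diag(Y,1,\dots,1)$. The relation $YXY^{-1}=\eta^{-1}X$ gives
$D^{-1}H(X)D=\zeta\,G(X)$. Hence
\[
\big(D^{-1}H_1(X)D,\ D^{-1}H_2(X)D,\ G_1(X),\ G_2(X),\ 1,\dots,1\big)
\]
is a tuple in $SL_n(\C)$ which satisfies the equation in (\ref{eq-MB}).

Every block of this tuple is a rational expression in $X$ and $Y$. So
conjugation by $\diag(X_0,\dots,X_0)$ multiplies $s_2$ by $\eta$, and
conjugation by $\diag(Y_0,\dots,Y_0)$ multiplies $s_1$ by $\eta^{-1}$. As in
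Lemma \ref{lemma-heisenberg}, we obtain a morphism from the quotient
$U\times\C^*$, with coordinates $s_1^q$, $s_2^q$. It pulls the $PGL_n$-bundle
back to a flat bundle. On a small torus around $(0,0)$, the commutator of lifts
of the holonomies is a primitive $q$-th root of unity.
\EndProof

\noindent{\bf Proof of Theorem \ref{thm-groups}, part \ref{groups-1}:}
A general Hitchin fiber of $\check{M}$ lies in the Jacobian of a smooth spectral
curve. The class $w$ vanishes on it, by (\ref{eq-w}) and Proposition
\ref{prop-restriction}. So $w\in P_1H^2(\check{M},\Z/n)$. Lemmas
\ref{lemma-weights} and \ref{lemma-sl} show that
$w\notin W_3H^2(\check{M},\Z/n)$.

Thus $w$ kills the image of the second homology of the fiber, and does not kill
all boundary $2$-tori. By (\ref{eq-flag-c}), the two filtrations on
$H^*_c(\check{M},\Z)$ differ.

Suppose that $n$ is not a prime power and that $p$ divides $n$. Take for $q$ the
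largest power of $p$ dividing $n$. An element of order $q$ in $\Z/n$ is non-zero
modulo $p$. So the reduction of $w$ modulo $p$ lies in $P_1$ and not in $W_3$.
\EndProof

\subsection{The $PGL_n$ orbifold}\label{sec-pgl}

\noindent{\bf Proof of Theorem \ref{thm-groups}, part \ref{groups-2}:}
The bundle $\PP(\E_x)$ over $\check{M}$ is $\Gamma$-equivariant. It defines a
class $\hat{w}\in H^2(\hat{M},\Z/n)$, independent of $x$. Let
$\delta\in H^3(\hat{M},\Z)$ be its Bockstein. The group $W_2H^3(\hat{M},\Z)$
vanishes by smoothness. We show that $\delta$ has order $n$ and lies in $P_1$.

{\bf Step 1:}
Rescale the matrices $X_0$, $Y_0$ of Lemma \ref{lemma-heisenberg} to have
determinant $1$. The point $(X_0,Y_0,1,\dots,1)$ of $\check{M}$ is fixed by the
subgroup $\mu_n^2$ of $\Gamma$ which scales the first two matrices. This
subgroup acts on the fiber of $\PP(\E_x)$ through an isomorphism with
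$\Gamma_0$. The restriction of $\delta$ to
$H^3(\Gamma_0,\Z)\cong H^2(\Gamma_0,\C^*)$ is the class of the preimage of
$\Gamma_0$ in $GL_n(\C)$, viewed as a central extension. Its commutator pairing
takes the value $\zeta$. Hence $\delta$ has order $n$.

{\bf Step 2:}
The spectral curves over a general line $\Lambda\subset\check{\A}$ are all
reduced. Indeed, let $y\in\Sigma$ be a branch point of some smooth trace-free
spectral curve. Evaluation at $y$ is a linear surjection from $\check{\A}$ to
the space of trace-free monic polynomials. The vanishing of the discriminant at
$y$ thus defines an irreducible hypersurface in $\check{\A}$. The non-reduced
curves form a proper closed subset of it, which has codimension at least $2$ in
$\check{\A}$.

Denote by $\hat{h}$ the Hitchin map of $\hat{M}$, and by
$\Lambda_s\subset\Lambda$ the finite set of singular spectral curves. For a
smooth spectral curve, $\nu^*$ is injective on ${\rm Pic}^0(\Sigma)$, by Lemma
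\ref{lemma-degree-two}. So $\Gamma$ acts freely on the Prym variety, by
translations. The fibers of $\hat{h}$ over $\Lambda\setminus\Lambda_s$ are
therefore compact tori.

{\bf Step 3:}
Let $b\in\Lambda$. We claim that there is a disc $\Lambda_b$ around $b$, such
that $\hat{w}$ lifts to a class $z_b\in H^2(\hat{h}^{-1}\Lambda_b,\Z)$ which
vanishes on the fibers over $\Lambda_b\setminus\Lambda_s$.

Choose $x$ outside the branch locus of the spectral curve of $b$. Over a small
disc, the Higgs field has $n$ distinct eigenvalues at $x$. So $\E_x$ is the sum
of eigenline bundles $L_1,\dots,L_n$. The bundles $L_i\otimes L_1^{-1}$ are
$\Gamma$-equivariant, and $\PP(\E_x)$ is equivariantly the projectivization of
their sum. Hence $z_b:=\sum_ic_1(L_i\otimes L_1^{-1})$ lifts $\hat{w}$. On the
Prym variety of a smooth spectral curve $C$, the $L_i$ are restrictions of one
Poincar\'e bundle to points of $C$. They have equal first Chern classes, as $C$
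is connected. So $z_b$ is torsion on the corresponding fiber of $\hat{h}$. That
fiber is a torus, and the claim follows.

{\bf Step 4:}
Set $\hat{M}_\Lambda:=\hat{h}^{-1}(\Lambda)$. Let $\F^j$ and $\F^j_n$ be the
restrictions to $\Lambda$ of ${\bf R}^j\hat{h}_*\Z$ and
${\bf R}^j\hat{h}_*(\Z/n)$. A constructible sheaf on the affine line has no
cohomology above degree $1$. The Leray spectral sequence thus gives the exact
sequence
\[
0\rightarrow H^1(\Lambda,\F^1)\rightarrow H^2(\hat{M}_\Lambda,\Z)\rightarrow
H^0(\Lambda,\F^2)\rightarrow 0,
\]
and a compatible sequence with coefficients in $\Z/n$.

The classes $z_b$, for $b\in\Lambda_s$, define a section of $\F^2$ supported on
$\Lambda_s$. Lift it to $z\in H^2(\hat{M}_\Lambda,\Z)$. By Step 3, the
difference between $\hat{w}$ and the reduction of $z$ vanishes on every fiber.
So it lies in $H^1(\Lambda,\F^1_n)$. The map $\F^1\rightarrow\F^1_n$ is onto
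away from $\Lambda_s$. Its cokernel has no $H^1$ and its kernel has no $H^2$, so
$H^1(\Lambda,\F^1)\rightarrow H^1(\Lambda,\F^1_n)$ is onto.

We conclude that $\hat{w}$ lifts to an integral class on $\hat{M}_\Lambda$.
Hence $\delta$ vanishes there, and $\delta\in P_1H^3(\hat{M},\Z)$ by
(\ref{eq-flag}).
\EndProof

\end{document}
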